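\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}^{n-1}}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}

\begin{document}

\title{A Short Existence Proof for a Thermal Insulation Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the thermal insulation energy has a minimizer in
$SBV$, and that minimizers are bounded away from zero where they are positive.
The differential inequalities and iterations of earlier proofs are replaced by
one estimate on one layer between two level sets, chosen to have nearly the
least boundary for its thickness. The resulting lower bound is explicit.
\end{abstract}

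\maketitle

\section{Introduction}

This note concerns the minimization of the energy
\begin{equation}\label{eq:F}
 F(u)=\int_{\R^n}|\nabla u|^2\,dx
 +h\int_{J_u}\big(\ov u^2+\un u^2\big)\,d\cH+C_0\,|\{u>0\}|,
\end{equation}
where $h,C_0>0$ are constants, $J_u$ is the jump set of $u$, and $\un u<\ov u$
are the two traces of $u$ on it. Given a bounded open set $\Omega\subset\R^n$,
we call $u$ \emph{admissible} if $u\in SBV(\R^n)$ and $u=1$ a.e.\ on $\Omega$.

One should think of $u$ as the temperature around a heated body $\Omega$, and of
$\{u>0\}$ as the body together with its insulation. The first two terms of $F$
measure the loss of heat, and the third is the price of the material. The
obstacle to the direct method is that jumps between small values cost almost
nothing, so a bound on $F(u)$ gives no bound on $\cH(J_u)$.

Fix a ball $B\supset\Omega$ and let $\bar F=F(1_B)$. We prove the following
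theorem of Caffarelli and Kriventsov \cite[Theorem 1.1]{CK}; see also the
earlier, independent work of Bucur and Luckhaus \cite{BL}.

\begin{theorem}\label{thm:main}
For every bounded open set $\Omega$, the energy $F$ attains its minimum among
admissible functions. Every minimizer takes its values in $\{0\}\cup[\delta,1]$
almost everywhere, where
\begin{equation}\label{eq:delta}
 \delta=\min\Big\{\frac13,\frac{\kappa}{\bar F}\Big\},\qquad
 \kappa=\frac{C_0^{3/2}}{(20N)^{N}h^{n+1}},\qquad N=2n+1.
\end{equation}
\end{theorem}

The plan is to show that a competitor $v$ with values in $(0,\delta]$ is
improved by some truncation $v1_{\{v>t\}}$ with $t>\delta$. Among the layers
$\{(2-r)\delta<v\le(2+r)\delta\}$, we pick one for which the area of the two
bounding level surfaces, divided by $r^{2n}$, is nearly least. This choice
bounds $\int|\nabla v|$ over the layer from below. If truncation does not help,
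the isoperimetric inequality bounds the same integral from above, and the two
bounds are incompatible.

The note is organized in three further sections. Section 2 lists the textbook
facts we need, Section 3 carries out the argument just described, and Section 4
applies the direct method.

Several proofs of the lower bound are known. It first appeared in
\cite[Theorem 4.1]{BL}, and a related bound is proved by De Giorgi iteration in
\cite[Theorem 3.5]{BG}. The simpler proof in \cite[Theorem 3.2]{CK}, followed in
\cite{BFNT,BGN,AC}, applies the Sobolev inequality to $u^21_{\{u\le t\}}$ and
integrates a differential inequality. To reach existence, \cite{CK} then uses a
density estimate, a bound on the support, an approximation of competitors, and
an auxiliary minimization over sets of finite perimeter. The work closest to
ours is that of Bucur, Nahon, Nitsch, and Trombetti \cite[Lemma 10]{BNNT}, on a
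problem with a volume constraint and more general surface terms. They truncate
arbitrary competitors, by integrating two differential inequalities on symmetric
layers and summing the outcome over a geometric sequence of levels.

From \cite{BNNT} we borrow the truncation of arbitrary competitors and the use
of the isoperimetric and Cauchy--Schwarz inequalities on symmetric layers. From
\cite{CK} we borrow the comparison formula \eqref{eq:cut} and the use of the
volume term to gain a power. Our contribution is the extremal choice of the
layer, after which there is no differential inequality, iteration, or summation
over levels. Selecting a near-extremum of a weighted quantity is itself an old
device in regularity theory; see for instance \cite{S}. As a by-product,
$\delta$ is of order $1/\bar F$ for large $\bar F$, where the value given in
\cite{CK} is $\exp(-C\bar F^{1/(2n+1)})$.

\section{Notation and Tools}

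All results quoted here are in the book \cite{AFP}. We write $|A|$ for the
Lebesgue measure of $A$.

\subsection{Functions of Bounded Variation}

Let $v\in BV(\R^n)$, and consider the blow-ups $y\mapsto v(x+\rho y)$ in
$L^1_{loc}$ as $\rho\searrow0$. Outside a Lebesgue-null Borel set $S_v$ they
converge to a constant $\tilde v(x)$, and $\tilde v=v$ a.e. On the jump set
$J_v\subset S_v$ they converge to a function with values $\un v(x)<\ov v(x)$ on
two complementary half-spaces. The set $J_v$ is $\sigma$-finite for $\cH$, and
$\cH(S_v\setminus J_v)=0$ \cite[Theorem 3.78]{AFP}, so either set may be used in
\eqref{eq:F}. The function $v$ belongs to $SBV$ when
\[
 |Dv|(G)=\int_G|\nabla v|\,dx+\int_{G\cap J_v}(\ov v-\un v)\,d\cH
\]
for all Borel sets $G$. We have $\nabla v=0$ a.e.\ on each level set of $v$. By
the chain rule \cite[Theorem 3.99]{AFP}, if $v\in SBV$ and $t\ge0$, then
$(v-t)_+\in SBV$, with gradient $1_{\{v>t\}}\nabla v$.

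When $1_A\in BV(\R^n)$, we set $\partial^*A=J_{1_A}$,
$P(A;G)=|D1_A|(G)=\cH(\partial^*A\cap G)$, and $P(A)=P(A;\R^n)$. We use the
isoperimetric inequality with the non-sharp constant $1$,
\begin{equation}\label{eq:iso}
 |A|\le|A|^{1/n}P(A).
\end{equation}
The coarea formula \cite[Theorem 3.40]{AFP} states that, for all Borel sets $G$,
\begin{equation}\label{eq:coarea}
 |Dv|(G)=\int_\R P(\{v>\tau\};G)\,d\tau .
\end{equation}

\subsection{Compactness}

We need Ambrosio's theorems only in the nondegenerate case.

\begin{proposition}\label{prop:cpt}
Let $U$ be a ball, $0<\delta<1$, and $K=\{0\}\cup[\delta,1]$. Suppose that
$v_k\in SBV(U)$ take values in $K$, and that
$\int_U|\nabla v_k|^2dx+\cH(J_{v_k})$ is bounded. Then a subsequence converges
in $L^1(U)$ to some $u\in SBV(U)$, and along it
\begin{gather*}
 \int_U|\nabla u|^2dx\le\liminf_k\int_U|\nabla v_k|^2dx,\\
 \int_{J_u}(\ov u^2+\un u^2)\,d\cH
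 \le\liminf_k\int_{J_{v_k}}(\ov v_k^2+\un v_k^2)\,d\cH .
\end{gather*}
\end{proposition}

This is a special case of \cite[Theorems 4.7, 4.8, and 5.22]{AFP}. The last of
these asks that the surface integrand be bounded below and jointly convex. Both
conditions hold: for distinct $a,b\in K$, the quantity $(a^2+b^2)|\xi|$ is at
least $\delta^2|\xi|$, and is the supremum of $(g(a)-g(b))\cdot\xi$ over a
countable dense family of continuous $g:K\to\R^n$ with $|g(s)|\le s^2$.

\section{The Key Estimate}

Throughout this section, $v$ is any function in $SBV(\R^n)$ with $0\le v\le1$
and $F(v)<\infty$. For $t>0$, we denote the area of the level surface at height
$t$, and the energy below that height, by
\begin{align*}
 p(t)&=P(\{v>t\};\R^n\setminus S_v),\\
 E(t)&=\int_{\{0<v\le t\}}\big(|\nabla v|^2+C_0\big)\,dx
 +h\int_{J_v}\big(\ov v^2\,1_{\{\ov v\le t\}}
 +\un v^2\,1_{\{\un v\le t\}}\big)\,d\cH .
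\end{align*}
Call $t>0$ \emph{regular} if $\{v>t\}$ has finite perimeter and both traces of
$v$ differ from $t$ at $\cH$-a.e.\ point of $J_v$. Almost every $t$ is regular,
by \eqref{eq:coarea} and the $\sigma$-finiteness of $J_v$. We first record three
standard formulas.

\begin{lemma}\label{lem:levels}
Let $0<s<t$ and $A=\{s<v\le t\}$. Then
\begin{equation}\label{eq:layer}
 \int_A|\nabla v|\,dx=\int_s^tp(\tau)\,d\tau .
\end{equation}
If $s$ and $t$ are regular, then $v1_{\{v>t\}}\in SBV(\R^n)$ and
\begin{align}
 F(v1_{\{v>t\}})&=F(v)-E(t)+ht^2p(t),\label{eq:cut}\\
 P(A)&\le p(s)+p(t)+\frac{E(t)}{hs^2}.\label{eq:per}
\end{align}
\end{lemma}

\begin{proof}
If $x\notin S_v$ and $\tilde v(x)\ne\tau$, then $\{v>\tau\}$ has density $0$ or
$1$ at $x$. Hence $\tilde v=\tau$ on $\partial^*\{v>\tau\}\setminus S_v$, and
\eqref{eq:layer} is \eqref{eq:coarea} with
$G=\{x\notin S_v: s<\tilde v(x)\le t\}$.

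The function $v1_{\{v>t\}}=(v-t)_++t1_{\{v>t\}}$ is in $SBV$, with gradient
$1_{\{v>t\}}\nabla v$. Outside $S_v$ it jumps exactly on $\partial^*\{v>t\}$,
with traces $0$ and $t$. At $\cH$-a.e.\ point of $J_v$ its one-sided limits are
$\ov v1_{\{\ov v>t\}}$ and $\un v1_{\{\un v>t\}}$, which either differ or both
vanish. Substituting into \eqref{eq:F} gives \eqref{eq:cut}.

Since $1_A=1_{\{v>s\}}-1_{\{v>t\}}$, we have
$P(A;\R^n\setminus S_v)\le p(s)+p(t)$. At a point of $\partial^*A\cap J_v$ one
of the traces of $v$ lies in $[s,t]$, as otherwise $A$ would have density $0$
there. Thus $hs^2P(A;S_v)\le E(t)$, and \eqref{eq:per} follows.
\end{proof}

\begin{theorem}\label{thm:key}
Let $0<\delta\le\frac13$ satisfy $\delta F(v)\le\kappa$, with $\kappa$ as in
\eqref{eq:delta}. If $|\{0<v\le\delta\}|>0$, then $F(v1_{\{v>t\}})<F(v)$ for
some regular $t\in(2\delta,3\delta)$.
\end{theorem}

\begin{proof}
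For $0<r\le1$, put
\[
 A_r=\{(2-r)\delta<v\le(2+r)\delta\},\qquad
 q(r)=p\big((2-r)\delta\big)+p\big((2+r)\delta\big).
\]
Let $R$ be the set of $r\in(0,1)$ for which both levels $(2\pm r)\delta$ are
regular, and let
\[
 \lambda=\inf_{r\in R}\frac{q(r)}{r^{2n}}<\infty .
\]
As $R$ has full measure and $N=2n+1$, formula \eqref{eq:layer} gives
\begin{equation}\label{eq:below}
 \int_{A_r}|\nabla v|\,dx=\delta\int_0^rq(\rho)\,d\rho
 \ge\frac{\delta\lambda r^N}{N}\qquad\text{for }0<r\le1.
\end{equation}

Suppose that no truncation as in the statement lowers $F$. By \eqref{eq:cut},
\[
 E\big((2+r)\delta\big)\le9h\delta^2q(r)\qquad\text{for }r\in R.
\]
The left side is at least $C_0|\{0<v\le\delta\}|$, so $\lambda>0$. We may
therefore fix $r\in R$ with $q(r)\le2\lambda r^{2n}$. Write $A=A_r$ and
$E=E((2+r)\delta)$. From the last display, \eqref{eq:per}, and the definition of
$E$, respectively,
\[
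 E\le18h\delta^2\lambda r^{2n},\qquad P(A)\le20\lambda r^{2n},\qquad
 |A|\le\frac{E}{C_0}.
\]
Now \eqref{eq:below}, the Cauchy--Schwarz inequality, and \eqref{eq:iso} yield
\[
 \frac{\delta^2\lambda^2r^{4n+2}}{N^2}\le|A|\,E\le|A|^{1/n}P(A)\,E
 \le360h\Big(\frac{18h\delta^2\lambda}{C_0}\Big)^{1/n}
 \delta^2\lambda^2r^{4n+2}.
\]
The factor $\delta^2\lambda^2r^{4n+2}$ cancels, which is the reason for the
exponent $2n$, and leaves
\[
 \delta^2\lambda\ge\frac{C_0}{18\,(360N^2)^n\,h^{n+1}}.
\]
Finally, we use $|\nabla v|^2+C_0\ge2\sqrt{C_0}\,|\nabla v|$ on $A_1$, and then
\eqref{eq:below} with $r=1$:
\[
 \delta F(v)\ge2\sqrt{C_0}\,\delta\int_{A_1}|\nabla v|\,dx
 \ge\frac{2\sqrt{C_0}}{N}\,\delta^2\lambda
 \ge\frac{C_0^{3/2}}{9N(360N^2)^n\,h^{n+1}}>\kappa,
\]
since $(20N)^N=20N(400N^2)^n$. This contradicts the hypothesis.
\end{proof}

\section{Existence of Minimizers}

\begin{proof}[Proof of Theorem \ref{thm:main}]
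We first reduce to values in $[0,1]$. If $v$ is admissible with $F(v)<\infty$,
then $w=v_+-(v-1)_+$ is admissible, $0\le w\le1$, and no term of $F$ is larger
for $w$ than for $v$. If $F(w)=F(v)$, then $\nabla w=\nabla v$ a.e., and the
traces of $v$ lie in $[0,1]$ at $\cH$-a.e.\ point of $J_v$. In that case
$D(v-w)=0$, and so $v=w$, both being integrable. Thus it suffices to minimize
over functions with values in $[0,1]$, and every minimizer is such a function.

Let $m\le\bar F$ be the infimum of $F$ over admissible functions, and let
$\delta$ be given by \eqref{eq:delta}. Take a minimizing sequence with
$0\le v_k\le1$ and $F(v_k)\le\bar F$. Whenever $|\{0<v_k\le\delta\}|>0$, replace
$v_k$ by the truncation from Theorem \ref{thm:key}, which is admissible because
$t<1$. The new sequence is still minimizing, and takes values in
$\{0\}\cup[\delta,1]$. In particular $\ov v_k\ge\delta$ on $J_{v_k}$, so
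\[
 \int_{\R^n}|\nabla v_k|^2dx+h\delta^2\,\cH(J_{v_k})\le\bar F .
\]
By Proposition \ref{prop:cpt} on the balls $B_j(0)$, $j=1,2,\dots$, a diagonal
subsequence converges a.e.\ to some $u\in SBV_{loc}(\R^n)$. This limit equals
$1$ a.e.\ on $\Omega$ and takes values in $\{0\}\cup[\delta,1]$. On each ball,
the first two terms of $F$ are lower semicontinuous by the same proposition, and
the third by Fatou's lemma. Letting $j\to\infty$ gives $F(u)\le m$. Moreover,
\[
 \|u\|_{L^1}\le\frac{m}{C_0},\qquad
 |Du|(\R^n)\le\int_{\{u>0\}}|\nabla u|\,dx+\cH(J_u)
 \le\frac{m}{2\sqrt{C_0}}+\frac{m}{h\delta^2}.
\]
Hence $u\in SBV(\R^n)$, and $u$ is a minimizer.

Lastly, any minimizer $u$ has $0\le u\le1$ and $F(u)\le\bar F$, and is not
improved by truncation at a regular level $t<1$. Theorem \ref{thm:key} then
gives $|\{0<u\le\delta\}|=0$.
\end{proof}

\end{document}
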